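\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RBMO}{\mathrm{RBMO}}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[The nondoubling one third trick]{A short proof of the one third trick for nonhomogeneous measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46E30. Secondary: 42B20, 42B35}
\keywords{BMO, one third trick, nondoubling measures}

\begin{document}

\begin{abstract}
For a measure of polynomial growth, Conde-Alonso showed that every doubling cube is approximated by an atom of one of finitely many martingale filtrations, all of whose atoms are comparable to doubling balls. His proof goes through a modification of the David--Mattila construction. We give a short proof from scratch, using only maximal separated sets and volume counting. We also recover the description of Tolsa's space RBMO as a finite intersection of dyadic spaces.
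\end{abstract}

\maketitle

\section*{Introduction}

The one third trick provides finitely many dyadic grids such that every cube lies in a dyadic cube of about the same size. One consequence is that BMO is a finite intersection of dyadic BMO spaces \cite{mei}, a result in the line of \cite{GJ}. If the underlying measure is not doubling, cubes of about the same size may have very different masses, and the grids have to be adapted to the measure. Conde-Alonso \cite{C} found the appropriate statement. The purpose of this note is to prove it in an elementary way.

Let $\mu\neq0$ be a Radon measure on $\R^d$ with support $E$ and with $n$-polynomial growth, $0<n\le d$. We normalize it so that
\[
\mu(B(x,r))\le r^n\qquad\text{for }x\in E,\ r>0.
\]
Balls are open, so it would be the same to ask this for $\mu$-almost every $x$. A cube or ball $Q$ is $(a,b)$-\emph{doubling} if $0<\mu(aQ)\le b\,\mu(Q)$. An \emph{atomic filtration} of $E$ is a sequence $\Sigma=(\Sigma_m)_{m\in\Z}$ of countable partitions of $E$ into Borel sets, called atoms, in which each $T\in\Sigma_m$ lies in an atom $\widehat T\in\Sigma_{m-1}$, its father. As in \cite{CP}, whose filtrations are the ones used in \cite{C}, a partition may leave out a $\mu$-null set.

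\begin{ltheorem}\label{thmA}
Let $\alpha\ge11$, $\alpha_0=6\sqrt d\,\alpha$ and $C_0>\alpha_0^d$. There are $N=3\cdot25^d$ atomic filtrations $\Sigma^1,\dots,\Sigma^N$ of $E$ such that:
\begin{enumerate}
\item Each atom $T$ comes with a ball $B_T=B(x_T,r_T)$, $x_T\in E$, satisfying
\[
B_T\cap E\subset T\subset 5B_T\cap E\quad\text{and}\quad\mu(\alpha B_T)\le C_0\,\mu(B_T).
\]
\item If $Q$ is an $(\alpha_0,C_0)$-doubling cube, one of the filtrations has an atom $T$ with
\[
Q\cap E\subset T,\qquad \ell(Q)<r_T<3\sqrt d\,\ell(Q),\qquad \mu(Q)\le\mu(T)\le C_0\,\mu(Q).
\]
\item Every atom $T$ satisfies the weak regularity estimate
\[
\int_{r_T\le|y-x_T|<r_{\widehat T}}\frac{d\mu(y)}{|y-x_T|^n}\lesssim1.
\]
\item In each filtration, the ancestors of any atom exhaust $E$, and for $\mu$-almost every $x$ the radii of the atoms containing $x$ tend to $0$ as $m\to\infty$.
\end{enumerate}
\end{ltheorem}

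Items (1) and (2) contain \cite[Theorem A]{C}, which is stated for $\alpha>60$, with $30$ in place of $5$ and an unspecified $N(d)$. Items (3) and (4) are the further properties used in the applications to BMO. In particular, by (4) every open subset of $E$ is a union of atoms up to a null set, so martingale convergence gives the differentiation theorem.

The only earlier proof that we know is the one in \cite{C}. It alters the first step of the long construction of David and Mattila \cite[Theorem 3.2]{DM}, runs the rest of that construction, and then discards the nondoubling cubes as in \cite{CP}. We never build those cubes. At each scale we take a maximal separated family of \emph{doubling} balls, and we attach each ball to the nearest larger one at the first scale where one is close by. An atom is the union of the descendants of a ball. Nesting then follows from the triangle inequality. The one real question is whether the atoms cover almost everything, and it is answered by a single estimate, lemma \ref{lemmass}. Consecutive scales have ratio $6$ whatever $\alpha$ and $C_0$ are, which is why $N$ depends only on $d$.

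We also obtain the second theorem of \cite{C}, for all the parameters allowed above. The spaces involved are defined in section \ref{sec2}.

\begin{ltheorem}\label{thmB}
The filtrations constructed for theorem \ref{thmA} satisfy
\[
\RBMO=\bigcap_{j=1}^N\RBMO^*_{\Sigma^j}
\]
with equivalent norms. Moreover, $\RBMO^*_\Sigma\subset\RBMO_\Sigma$ for every filtration $\Sigma$ with properties \emph{(1)} and \emph{(3)}.
\end{ltheorem}

Several ingredients are borrowed. Ordering a sequence of nets and taking the union of the balls below a given one is Christ's construction \cite{Ch}. The nearest point rule and a distinguished origin appear in \cite{KRS}, and adjacent systems are obtained from labelled nets in \cite{HK}. The use of large doubling balls around a fixed point and the numbering of generations come from \cite{CP}. Prescribing separated families of balls is the idea of \cite{C}, and lemma \ref{lemgrowth} is a standard observation, see \cite[Lemma 2.1]{T}. What we add is that Christ's scheme can be run on the doubling balls alone if fathers are allowed to skip scales, and that lemma \ref{lemmass} then replaces the work of \cite{DM}. The proof of theorem \ref{thmA} quotes no outside result. That of theorem \ref{thmB} quotes only the equivalence of Tolsa's definitions of RBMO.

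\subsection*{Remark about notation}
A \emph{doubling ball} is an $(\alpha,C_0)$-doubling ball centered in $E$. The center and radius of a ball $B$ are $x_B$ and $r_B$. Cubes are closed, with sides parallel to the axes, center $x_Q$ and side length $\ell(Q)$. A set is $s$-separated if its points are at mutual distance at least $s$. An atom is always considered together with its generation, because the same set may occur in several generations with different balls. This is unavoidable in (2) when $E$ is compact. Implicit constants depend only on $d,n,\alpha,C_0$.

\section{Doubling filtrations and the one third trick}\label{sec1}

\subsection{Filtrations from systems of balls}
Let $p$ be the integer with $\alpha\le6^p<6\alpha$. The hypothesis on $C_0$ gives
\[
q:=\frac{6^{pn}}{C_0}<1\qquad\text{and}\qquad\theta:=\frac{(2\alpha+1)^d}{C_0}<1.
\]

\begin{lemma}\label{lemgrowth}
Let $x\in E$, $r>0$ and $j\ge0$. If none of the balls $B(x,6^ir)$, $0\le i<j$, is doubling, then $\mu(B(x,r))\le q^{j/p}r^n$. In particular, for all $x\in E$ and $r>0$, infinitely many of the balls $B(x,6^ir)$, $i\ge0$, are doubling.
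\end{lemma}

\begin{proof}
Put $\Theta(s)=\mu(B(x,s))/s^n$, so that $0<\Theta\le1$. If $B(x,s)$ is not doubling, then $\Theta(s)\le q\,\Theta(6^ps)$. Applying this $\lceil j/p\rceil$ times gives the first claim. If all the balls from some radius $s$ on were nondoubling, letting $j\to\infty$ would give $\Theta(s)=0$.
\end{proof}

Fix a point $o\in E$. Let $t>0$ and $r_k=6^kt$ for $k\in\Z$. A \emph{system} is a family $\B=\bigcup_{k\in\Z}\B_k$, where $\B_k$ consists of doubling balls of radius $r_k$, such that:
\begin{itemize}
\item[(a)] The centers of the balls in $\B_k$ are $4r_k$-separated.
\item[(b)] If $B(x,r_k)$ is doubling, then $x\in4B$ for some $B\in\B_k$.
\item[(c)] $B(o,r_k)\in\B_k$ for arbitrarily large $k$.
\end{itemize}
Note that (b) holds as soon as $\B_k$ is maximal subject to (a).

Given $B\in\B_k$, let $j>k$ be the least index such that $x_B\in4B'$ for some $B'\in\B_j$. It exists by (c). The \emph{father} $\widehat B$ is a ball of $\B_j$ whose center is nearest to $x_B$, with ties broken arbitrarily. We write $B'\preceq B$ if $B$ is reached from $B'$ by taking fathers zero or more times. In that case $B'$ is a descendant of $B$, and $B$ is an ancestor of $B'$. Our atoms will be the relatively open sets
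\begin{equation}\label{eqatom}
T(B)=E\cap\bigcup_{B'\preceq B}B',\qquad B\in\B.
\end{equation}

\begin{lemma}\label{lemtree}
Let $B,B'\in\B$.
\begin{itemize}
\item[(i)] If $B'\preceq B$, then $5B'\subset5B$.
\item[(ii)] If $B'$ meets $B$ and $r_{B'}\le r_B$, then $B'\preceq B$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $r=r_B$. For (i) we may assume that $B$ is the father of $B'$. Then $|x_{B'}-x_B|+5r_{B'}<4r+\frac56r<5r$.

In (ii), if the radii are equal then $B'=B$ by (a). Otherwise, let $A$ be the last ancestor of $B'$ with radius less than $r$, hence at most $r/6$. By (i), $5A$ meets $B$, so
\begin{equation}\label{eqnear}
|x_A-x_B|<\tfrac56r+r<2r.
\end{equation}
Thus $x_A\in4B$, and $\widehat A$ has radius at most $r$. By the choice of $A$, this radius equals $r$. By (a) and \eqref{eqnear}, all other balls of radius $r$ in $\B$ have their centers farther than $2r$ from $x_A$. Hence $\widehat A=B$.
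\end{proof}

The next lemma says that a set which avoids the balls of one scale carries at most a fixed fraction of the mass around it. Put $\gamma=(C_0+\theta)/(C_0+1)<1$.

\begin{lemma}\label{lemmass}
Let $F\subset E$ be a bounded Borel set that meets no ball of $\B_k$, and let $U=\{x:\dist(x,F)<\alpha r_k\}$. Then $\mu(F)\le\gamma\,\mu(U)$.
\end{lemma}

\begin{proof}
Let $F_1=F\cap\bigcup_{B\in\B_k}4B$ and $F_2=F\setminus F_1$. The balls $B\in\B_k$ for which $4B$ meets $F$ are disjoint, lie in $U\setminus F$, and satisfy $\mu(4B)\le C_0\,\mu(B)$. Therefore
\[
\mu(F_1)\le C_0\big(\mu(U)-\mu(F)\big).
\]
Let $\{x_i\}$ be a maximal $r_k$-separated subset of $F_2$. The balls $B(x_i,r_k)$ cover $F_2$, and by (b) none of them is doubling. The balls $B(x_i,\alpha r_k)$ lie in $U$. A point $y$ belongs to at most $(2\alpha+1)^d$ of them, because the corresponding balls $B(x_i,r_k/2)$ are disjoint subsets of $B(y,(\alpha+\frac12)r_k)$. Therefore
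\[
\mu(F_2)\le C_0^{-1}\sum_i\mu(B(x_i,\alpha r_k))\le\theta\,\mu(U).
\]
Adding the two estimates gives $(1+C_0)\mu(F)\le(C_0+\theta)\mu(U)$.
\end{proof}

\begin{proposition}\label{propfil}
For any system $\B$, the sets $T(B)$, with associated balls $B$, are the atoms of a filtration that satisfies \emph{(1)}, \emph{(3)} and \emph{(4)} of theorem \ref{thmA}.
\end{proposition}

\begin{proof}
Item (1) follows from \eqref{eqatom} and lemma \ref{lemtree}(i).

\emph{Nesting.} If $T(B')$ meets $T(B)$, a descendant of $B'$ meets a descendant of $B$. By lemma \ref{lemtree}(ii), the smaller of these two descends from both $B'$ and $B$. Since the ancestors of a ball form a chain,
\begin{equation}\label{eqnested}
T(B')\cap T(B)\ne\emptyset\ \text{ and }\ r_{B'}\le r_B\quad\Longrightarrow\quad B'\preceq B\ \text{ and }\ T(B')\subset T(B).
\end{equation}
Also by lemma \ref{lemtree}(ii), any given ball descends from all sufficiently large balls in (c). So the ancestors of any $T(B)$ exhaust $E$, and any two balls have a common ancestor. Fix $B_0\in\B$, and set $g(B)=i-j$ when the $i$-th ancestor of $B$ is the $j$-th ancestor of $B_0$. This is well defined, and $g(\widehat B)=g(B)-1$. Let
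\[
\Sigma_m=\{T(B):g(B)=m\}.
\]
The sets in $\Sigma_m$ are disjoint by \eqref{eqnested}, and each lies in one of $\Sigma_{m-1}$.

\emph{Covering.} For $l\in\Z$ and $L>0$, let $F$ be the set of points $x\in E$ with $|x|\le L$ that lie in no ball of $\bigcup_{k\le l}\B_k$. It is compact, so its $\alpha r_k$-neighborhoods decrease to $F$ as $k\to-\infty$. Lemma \ref{lemmass} gives $\mu(F)\le\gamma\,\mu(F)$ in the limit, that is, $\mu(F)=0$. Hence almost every $x$ lies in arbitrarily small balls of $\B$. These contain an infinite descending chain for $\preceq$, along which $g\to\infty$. Passing to ancestors, we see that $x$ lies in an atom of every $\Sigma_m$, and that the radii of these atoms tend to $0$. Thus $\Sigma$ is a filtration and (4) holds.

\emph{Weak regularity.} Let $B=B(x,r)\in\B$ have a father of radius $6^jr$. By (b) and the definition of the father, $B(x,6^ir)$ is not doubling for $0<i<j$. By lemma \ref{lemgrowth},
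\[
\int_{r\le|y-x|<6^jr}\frac{d\mu(y)}{|y-x|^n}\le\sum_{i=1}^j\frac{\mu(B(x,6^ir))}{(6^{i-1}r)^n}\le6^n\sum_{i=1}^jq^{(j-i)/p}\lesssim1.\qedhere
\]
\end{proof}

\subsection{Proof of theorem \ref{thmA}}
By proposition \ref{propfil}, it remains to choose $N$ systems so that (2) holds.

For each $r\in\{6^{i/3}:i\in\Z\}$, let $Z_r$ be a maximal $r/3$-separated subset of $E$ containing $o$. Comparing volumes, a ball of radius $4r$ contains at most $M=25^d$ points of $Z_r$. We can therefore color the points of $Z_r$ one at a time with $M$ colors so that each color class is $4r$-separated, and we are free to choose the color of $o$. For each $t\in\{1,6^{1/3},6^{2/3}\}$, lemma \ref{lemgrowth} gives infinitely many $k>0$ such that $B(o,6^kt)$ is doubling. Along these $k$, we let the color of $o$ in $Z_{6^kt}$ run cyclically through all $M$ colors.

Fix one of the three values of $t$ and one color. For each $k$, take the doubling balls of radius $r_k=6^kt$ centered at the points of $Z_{r_k}$ of that color. Extend them to a family $\B_k$ of doubling balls of radius $r_k$ that is maximal subject to (a). Then (b) holds by maximality, and (c) by the way we colored $o$. We obtain $N=3M$ systems, and \emph{every doubling ball $B(z,r)$ with $z\in Z_r$ belongs to one of them.}

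Now let $Q$ be $(\alpha_0,C_0)$-doubling, and put $\rho=\sqrt d\,\ell(Q)/2$. Since $3\cdot6^{1/3}<\frac{11}2$, there is $r=6^{i/3}$ with $3\rho\le r<\frac{11}2\rho$. Pick $y\in Q\cap E$ and $z\in Z_r$ with $|z-y|<r/3$, and let $B=B(z,r)$. The diameter of $Q$ is $2\rho\le2r/3$, so $Q\subset B$. In particular $|x_Q-z|<r$, and since $\alpha\ge11$,
\[
\alpha B\subset B(x_Q,(\alpha+1)r)\subset B(x_Q,6\alpha\rho)\subset\alpha_0Q.
\]
Consequently
\[
\mu(\alpha B)\le\mu(\alpha_0Q)\le C_0\,\mu(Q)\le C_0\,\mu(B).
\]
So $B$ is doubling, and it belongs to one of our systems. The atom $T=T(B)$ satisfies $Q\cap E\subset T\subset\alpha B$, whence $\mu(Q)\le\mu(T)\le C_0\,\mu(Q)$. Finally, $\ell(Q)<r<3\sqrt d\,\ell(Q)$. This proves (2). \qed

\section{$\RBMO$ as an intersection of dyadic spaces}\label{sec2}

\subsection{Tolsa's space}
All functions are in $L^1_{\mathrm{loc}}(\mu)$, and $\avg fQ$ is the $\mu$-average of $f$ over $Q$. For cubes $Q\subset S$, let
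\[
\delta(Q,S)=1+\int_{2S\setminus2Q}\frac{d\mu(y)}{|y-x_Q|^n}.
\]
The norm $\|f\|_{\RBMO}$ is the least $C$ such that
\[
\frac1{\mu(Q)}\int_Q|f-\avg fQ|\,d\mu\le C\quad\text{and}\quad|\avg fQ-\avg fS|\le C\,\delta(Q,S)
\]
for all $(\alpha_0,C_0)$-doubling cubes $Q\subset S$. Any other pair $(a,b)$ with $a>1$ and $b>a^d$ gives an equivalent norm, as does the restriction to cubes centered in $E$. Moreover, if $\|f\|_{\RBMO}\le1$, there are numbers $f_Q$, indexed by all the cubes centered in $E$, such that
\begin{equation}\label{eqtolsa}
\int_Q|f-f_Q|\,d\mu\lesssim\mu(2Q)\quad\text{and}\quad|f_Q-f_S|\lesssim\delta(Q,S)\ \text{ for }Q\subset S.
\end{equation}
These facts are \cite[Lemmas 2.6, 2.8, 2.10 and Remarks 2.2, 2.9]{T}.

To compare coefficients, we write
\[
K(x;a,b)=1+\int_{a\le|y-x|<b}\frac{d\mu(y)}{|y-x|^n}.
\]

\begin{lemma}\label{lemK}
If $a\sim a'$, $b\sim b'$ and $|x-x'|\lesssim a$, then $K(x;a,b)\sim K(x';a',b')$.
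\end{lemma}

\begin{proof}
Take $\lambda\ge1$ with $a'\le\lambda a$, $b\le\lambda b'$ and $|x-x'|\le\lambda a$. Every ball of radius $s$ has measure at most $(2s)^n$, so an annulus about $x$ whose radii have ratio $2\lambda$ contributes at most $(4\lambda)^n$ to $K(x;a,b)$. After removing two such annuli, we have $2\lambda a\le|y-x|<b/(2\lambda)$. There $\frac12|y-x|\le|y-x'|\le\frac32|y-x|$, and so $a'\le|y-x'|<b'$. This proves one inequality, and the other is symmetric.
\end{proof}

\subsection{The dyadic spaces}
Let $\Sigma$ be a filtration as in theorem \ref{thmA}. Write $R\prec T$ if the atom $T$ is an ancestor of $R$ in an earlier generation. In that case, let
\[
\delta(R,T)=1+\int_{\alpha B_T\setminus\alpha B_R}\frac{d\mu(y)}{|y-x_R|^n}.
\]
The martingale BMO norm of \cite{CP} and its variant from \cite{C} are
\begin{align*}
\|f\|_{\RBMO_\Sigma}&=\sup_T\Big[\frac1{\mu(T)}\int_T|f-\avg fT|\,d\mu+|\avg fT-\avg f{\widehat T}|\Big],\\
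\|f\|_{\RBMO^*_\Sigma}&=\sup_T\frac1{\mu(T)}\int_T|f-\avg fT|\,d\mu+\sup_{R\prec T}\frac{|\avg fR-\avg fT|}{\delta(R,T)}.
\end{align*}
In both definitions of $\delta$, the domain of integration lies between two annuli, about $x_Q$ or $x_R$, with comparable inner radii and comparable outer radii. So lemma \ref{lemK} gives
\begin{equation}\label{eqdelta}
\delta(Q,S)\sim K(x_Q;\ell(Q),\ell(S))\quad\text{and}\quad\delta(R,T)\sim K(x_R;r_R,r_T).
\end{equation}

\subsection{Proof of theorem \ref{thmB}}
By (3) and \eqref{eqdelta}, $\delta(T,\widehat T)\lesssim1$. This proves $\RBMO^*_\Sigma\subset\RBMO_\Sigma$.

Suppose next that $\|f\|_{\RBMO}\le1$, and fix one of the filtrations $\Sigma^j$. For an atom $T$, let $Q_T$ be the cube with center $x_T$ and side $12r_T$. Cover $T$ by a bounded number of cubes $P$ with side $r_T/\sqrt d$ and center in $T$. They satisfy $2P\subset6B_T\subset Q_T$ and $\delta(P,Q_T)\lesssim1$. By \eqref{eqtolsa} and (1),
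\[
\int_T|f-f_{Q_T}|\,d\mu\le\sum_P\Big(\int_P|f-f_P|\,d\mu+|f_P-f_{Q_T}|\,\mu(P)\Big)\lesssim\mu(6B_T)\lesssim\mu(T).
\]
This bounds the mean oscillation of $f$ on $T$, and it shows that $|\avg fT-f_{Q_T}|\lesssim1$. If $R\prec T$, then $x_R\in5B_T$ and $6r_R\le r_T$, so $Q_R\subset Q_T$. Hence
\[
|\avg fR-\avg fT|\lesssim1+|f_{Q_R}-f_{Q_T}|\lesssim\delta(Q_R,Q_T)\sim\delta(R,T),
\]
and $\|f\|_{\RBMO^*_{\Sigma^j}}\lesssim1$.

Conversely, suppose that $\|f\|_{\RBMO^*_{\Sigma^j}}\le1$ for all $j$. Let $Q\subset S$ be $(\alpha_0,C_0)$-doubling cubes, and let $T\in\Sigma^j$ be the atom that (2) assigns to $S$. We claim that
\begin{equation}\label{eqclaim}
\frac1{\mu(Q)}\int_Q|f-\avg fT|\,d\mu\lesssim\delta(Q,S).
\end{equation}
As in \cite{C}, we split $Q$ into atoms. Let $\mathcal R$ consist of the atoms $R\in\Sigma^j$ that meet $Q$ and satisfy $r_R\le\ell(Q)<r_{\widehat R}$. By (4) they cover almost all of $Q$. By \eqref{eqnested} they are disjoint and satisfy $R\prec T$. They have diameter at most $10\ell(Q)$, so they lie in $21Q\subset\alpha_0Q$. For $R\in\mathcal R$, item (3), lemma \ref{lemK} and \eqref{eqdelta} give
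\[
\delta(R,T)\lesssim K(x_R;r_R,r_{\widehat R})+K(x_R;\ell(Q),r_T)\lesssim K(x_Q;\ell(Q),\ell(S))\sim\delta(Q,S).
\]
Therefore
\[
\int_Q|f-\avg fT|\,d\mu\le\sum_{R\in\mathcal R}\big(1+\delta(R,T)\big)\mu(R)\lesssim\delta(Q,S)\,\mu(\alpha_0Q)\lesssim\delta(Q,S)\,\mu(Q),
\]
which is \eqref{eqclaim}. Since $\delta(S,S)=1$, the case $Q=S$ bounds the mean oscillation of $f$ on $S$ and gives $|\avg fS-\avg fT|\lesssim1$. The general case then gives $|\avg fQ-\avg fS|\lesssim\delta(Q,S)$. Thus $\|f\|_{\RBMO}\lesssim1$. \qed

\appendix
\section{Small boundaries}

The cubes of \cite{DM} also have small boundaries. This property is not part of theorems \ref{thmA} and \ref{thmB}, but a form of it follows from lemma \ref{lemmass} by iteration, in the manner of \cite{Ch}. Our exponent is small, whereas in \cite{DM} it can be brought close to $1$ by taking a large ratio between scales. For an atom $T$, let
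\[
L_T(s)=\{x\in E:\dist(x,T)<s\ \text{ and }\ \dist(x,E\setminus T)<s\}.
\]

\begin{proposition}
If $B'$ is replaced by $\frac76B'$ in the union \eqref{eqatom}, then theorems \ref{thmA} and \ref{thmB} still hold. Moreover, there is $\eta=\eta(d,\alpha,C_0)>0$ such that
\[
\mu(L_T(\varepsilon r_T))\lesssim\varepsilon^\eta\mu(T)\qquad\text{for all atoms $T$ and }0<\varepsilon\le1.
\]
\end{proposition}

\begin{proof}
Lemma \ref{lemtree}(ii) remains true if we only assume that $\frac76B'$ meets $\frac76B$. Indeed, equal radii still force $B'=B$, and \eqref{eqnear} becomes $|x_A-x_B|<\frac56r+\frac76r=2r$. The other proofs are unchanged.

Let $B\in\B_k$ with $r_k\le r_T$. By \eqref{eqnested}, the set $\frac76B\cap E$ is contained in $T$ or disjoint from it. So $B$ does not meet $L_T(r_k/6)$, and lemma \ref{lemmass} gives
\[
\mu(L_T(r_k/6))\le\gamma\,\mu(L_T(6^{p+1}r_k)).
\]
Since $L_T(r_T)\subset6B_T$, iteration yields $\mu(L_T(6^{-i(p+2)}r_T))\le C_0\gamma^i\mu(T)$ for all $i\ge0$. The claim follows with $\eta$ defined by $6^{-(p+2)\eta}=\gamma$.
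\end{proof}

\end{document}
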